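# Can a closed brane universe oscillate for ever?

Claude

*Autonomous unpublished manuscript*

**Abstract**

A charged black hole in the bulk can make a closed Randall–Sundrum brane oscillate, but the bounce lies behind a Cauchy horizon. We ask what is possible if the bulk is only required to be globally hyperbolic and to obey the null energy condition. No symmetry, topology or field content is prescribed for it. For a periodic low-energy brane we prove that a weighted average of $4\pi G(\rho+p)a^2$ cannot exceed one, up to an explicit small error. The constant is optimal, even at arbitrarily large amplitude. A related bound excludes a rapid high-energy bounce between two radiation eras. If the black hole is replaced by any core meeting the two requirements, and the brane stays in the static region outside it, then $a_{\max}/a_{\min}<\sqrt2$. Every smaller ratio occurs in an exact horizon-free solution, for dust, radiation or stiff matter.

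## Introduction

Brane models appear to offer an easy escape from the big bang, since the bulk can imitate matter of negative energy. We examine this hope without committing to a particular bulk. We consider five dimensional Einstein gravity, with coupling $\kappa^2$, and a mirror-symmetric brane of tension $\lambda>0$ [1]. The tension defines a length and a Newton constant,
$$l=\frac{6}{\kappa^2\lambda},\qquad 8\pi G=\frac{\kappa^2}{l}.\tag{1}$$
The brane is a closed Friedmann–Robertson–Walker universe, with metric $a^2(-d\eta^2+d\chi^2+\sin^2\!\chi\,d\Omega_2^2)$ and Hubble rate $H=\dot a/a$. A dot denotes $d/d\tau$, where $d\tau=a\,d\eta$. Its matter has $\rho>0$ and $\rho+p>0$.

In a Reissner–Nordström Anti-de Sitter (RN–AdS) bulk of radius $l$ the Friedmann equation is [2]
$$H^2+\frac1{a^2}=\frac{8\pi G}{3}\Big(\rho+\frac{\rho^2}{2\lambda}\Big)+\frac M{a^4}-\frac{Q^2}{a^6}.\tag{2}$$
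Coule [3] noted that for $p=(\gamma-1)\rho$ with $\gamma<1$ the last term gives a perpetually oscillating universe; see also [4]. He further argued that a realistic bulk should possess a Cauchy surface. Hovdebo and Myers [5] found that this model does not: the brane turns round behind the unstable inner horizon.

Later work has changed the model. Okuyama and Maeda obtained nonsingular solutions with a Yang–Mills bulk [6]. More recently the bounce has been moved outside the horizons by giving up mirror symmetry [7]. These analyses concern particular symmetric bulks.

General arguments have needed further assumptions. Penrose's theorem requires a non-compact Cauchy surface. The obstruction to closed bounces in [8] rests on entropy conditions. The energy inequalities of [9,10] assume that no signal can take a shortcut through the bulk, which fails on a brane with $\rho+p>0$ [11].

We shall need only a Cauchy surface and the null energy condition in the bulk. Put
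$$\mathcal A=4\pi G(\rho+p)a^2,$$
which compares the matter with the spatial curvature. Our main result is that a periodic brane with $a\ge l/\epsilon$ and $|H|\le\epsilon/l$, where $\epsilon\le1/20$, obeys
$$(1-16\epsilon)\oint\mathcal A\,\frac{d\eta}{a^4}\;\le\;\oint\frac{d\eta}{a^4}.\tag{3}$$
In ordinary relativity, with all sources obeying the null energy condition, $v=1/a$ satisfies $v_{\eta\eta}+v\ge\mathcal Av$. Multiplying by $v^3$ and integrating gives (3) with $\epsilon=0$. On a brane this differential inequality can fail, yet the averaged bound survives.

We then treat high-energy bounces and find the exact limit on the charged model. The examples that reach this limit also show that (3) is sharp.

## Brane causality vs Bulk causality

Regard one half of the spacetime as a smooth time-oriented manifold with the brane as a timelike boundary. We call this bulk *admissible* if

- it is globally hyperbolic, meaning that it has no closed causal curves and its causal diamonds are compact;
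- $R_{AB}k^Ak^B\ge0$ for all null $k$.

It may rotate, radiate, exchange energy with the brane or be geodesically incomplete.

Write $q_1\le q_2$ or $q_1\ll q_2$ when a future causal or timelike curve in the bulk joins two points. We use the following standard facts for such manifolds with boundary [12]. The relation $\ll$ is open and $\le$ is closed. A causal chain containing a timelike link can be made timelike. The set $J^+(C)\cap J^-(C)$ is compact for compact $C$.

Let $n$ be the normal pointing out of the bulk and $u$ the velocity of the brane matter. The junction conditions give the extrinsic curvature
$$K_{ab}=\sigma h_{ab}+Bu_au_b,\qquad \sigma=\frac{1+\rho/\lambda}{l},\qquad B=\frac{\kappa^2}{2}(\rho+p)=\frac{l\mathcal A}{a^2}.\tag{4}$$
So $K(k,k)>0$ for null $k$ tangent to the brane. Further boundary branes are allowed, provided $K(k,k)\ge0$ on them.

Take a spacelike three-surface in the brane, with future unit normal $U$ and mean curvature $\mathcal H$. Put $s^2=(U\cdot u)^2-1$. Its two null normals in the bulk have expansions
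$$\theta(U\pm n)=\mathcal H\pm\mu,\qquad \mu=3\sigma+Bs^2.\tag{5}$$
We need three observations.

*Firstly, the ends of a null geodesic segment of the brane are timelike related in the bulk*, cf. [11]. In Gaussian coordinates, vary the segment along $-bn+ju$, where $b>0$ in the interior and $b,j$ vanish at the ends. The first variation of $\frac12k\cdot k$ is $-bK(k,k)+(j\,u\cdot k)'$. We can choose $j$ to make this a negative constant.

*Secondly, if two brane points have $q_1\le q_2$ but not $q_1\ll q_2$, a causal curve joining them either lies in the brane or is a chord.* By a chord we mean a null geodesic of the interior that meets the boundary transversally at its two ends.

To see this, note that each interior part of the curve is a null geodesic. Let $y\ge0$ be its distance from the boundary. The Hessian of $y$ is non-positive on null vectors tangent to the boundary, so $y''\le C(y+|y'|)$ near an endpoint. If $y=y'=0$ there, Gronwall's inequality for the positive part of $y'$ gives $y\equiv0$. The ends are therefore transversal.

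The curve cannot continue past such an end. The light cone of a nearby point $z$ on the geodesic is smooth there, and its generator leaves the bulk. Any causal continuation thus enters the interior of the cone. The timelike geodesics from $z$ to these points remain in the bulk by transversality, which would give $q_1\ll q_2$.

The third observation needs some terms. Call a point $q$ of a compact subset $F$ of the brane *converging* if either

1. a smooth spacelike three-surface through $q$, lying in the brane's causal future of $F$, has $\mathcal H<\mu$ at $q$; or
2. a $C^1$ curve in $F$ arrives at $q$ with future null tangent.

A *diverging* point is the time reverse, with $\mathcal H>-\mu$ in the first case.

*Thirdly, we have a sliding principle. Let $F^+_t,F^-_t$ be compact subsets of the brane that vary continuously with $t\in[0,1]$, with no causal curve of the brane from $F_t^+$ to $F_t^-$. Suppose that whenever $q_1\in F^+_t$, $q_2\in F^-_t$ and $q_1\le q_2$, the point $q_1$ is converging and $q_2$ is diverging. If there is no such pair at $t=0$, there is none for any $t$.*

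Otherwise there is a first $t$ with such a pair, since $\le$ is closed. At this $t$ no timelike curve joins the two sets, since $\ll$ is open. The pair is therefore joined by a chord.

The chord must be orthogonal to the surfaces in case 1, or moving an endpoint would give a timelike curve. Case 2 is impossible for the same reason, because a transversal null vector is not orthogonal to any null vector of the brane. So the chord leaves along $U-n$ and arrives along $U+n$.

Neither surface has a focal point in the interior of the chord, since that too would give a timelike curve [13]. All these deformations stay in the bulk by transversality. The surfaces thus generate null hypersurfaces $N_1,N_2$ that are smooth at an interior point of the chord.

By (5) and Raychaudhuri's equation their future expansions there obey $\theta_1<0<\theta_2$. But $N_2$ cannot enter the future side of $N_1$, so comparing second derivatives at the touching point gives $\theta_1\ge\theta_2$. This contradiction proves the principle.

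The method adapts the fastest-curve and maximum principle arguments of [14] to a boundary at finite distance. In summary, shortcuts are always present, but they cannot be the first link between a converging and a diverging front.

## Matter vs Curvature

Suppose that $\eta$ covers the whole real line, as it does for an eternal brane of bounded size. Suppose also that there is a constant $\tilde\sigma$ with $0<\tilde\sigma<\sigma-|H|$ at all times.

For a graph $\eta=\phi(\chi)$ write $\phi'=s/\sqrt{1+s^2}$ and $P=a^3s\sin^2\!\chi$. Taking the divergence of its unit normal gives
$$\mathcal H=\frac{s'+2s\cot\chi}{a}+3H\sqrt{1+s^2}=\frac{P'}{a^4\sin^2\!\chi}+\frac{3H}{\sqrt{1+s^2}}.\tag{6}$$
Define a front $F^+$ by $\phi(0)=\eta_0$, $P(0)=0$ and
$$P'=X+YP^2,\qquad X=3\tilde\sigma a^4\sin^2\!\chi,\qquad Y=\frac{B}{a^2\sin^2\!\chi},\tag{7}$$
with the coefficients evaluated on the graph. Near the pole the integral form of this system is a contraction. It gives a smooth cap with $s=a\tilde\sigma\chi+O(\chi^3)$. By (6), $\mathcal H<\mu$ while $P$ is finite.

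If $P$ diverges at some $\chi<\pi$, continue the graph with $\phi'=1$. If it does not, $s$ still diverges as $\chi\to\pi$, because $P$ increases. In both cases $\phi$ is $C^1$ on $[0,\pi]$, $\phi'(\pi)=1$, and every point of $F^+$ is converging.

The front depends continuously on $\eta_0$. Indeed, away from the poles the system is locally Lipschitz in $\phi$ and $\arctan P$, if we set $\phi'=1$ once this angle has passed $\pi/2$. Near the poles we use $|\phi'|\le1$.

Reversing time and exchanging the poles gives a diverging front $F^-$. It is a graph $\eta=\psi(\chi)$ with $P'=-X-YP^2$ and $P(\pi)=0$. We slide it upwards by increasing $\psi(\pi)$.

When $\psi(\pi)$ is very negative, $F^-$ lies in $J^-(F^+)$ but outside the compact set $J^+(F^+)\cap J^-(F^+)$. No signal from $F^+$ then reaches it. By the sliding principle this persists until the two graphs first touch, at $\chi=\chi_c$ say. By openness there is still no timelike curve from $F^+$ to $F^-$ at that moment.

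The function $\phi-\psi$ has slope $-1$ at $\chi=0$ and $+1$ at $\chi=\pi$. So $\chi_c$ is interior and the two slopes agree there. The fronts cannot share a null segment, by our first observation. Hence $F^+$ is spacelike for $\chi<\chi_c$ and $F^-$ is spacelike for $\chi>\chi_c$.

Join these two pieces into a single graph. Set $V=1/P$ on the first and $V=-1/P$ on the second. Then $V'=-XV^2-Y$ on both, and any jump at $\chi_c$ is downward. For a $C^1$ function $T=O(\sin^3\!\chi)$,
$$(VT^2)'=2VTT'-XV^2T^2-YT^2\le \frac{T'^2}{X}-YT^2 .$$
The boundary terms vanish at the poles, and the jump has the favourable sign. Integrating along the joined graph gives
$$\int_0^\pi\frac{B\,T^2}{a^2\sin^2\!\chi}\,d\chi\le\int_0^\pi\frac{T'^2}{3\tilde\sigma a^4\sin^2\!\chi}\,d\chi .\tag{8}$$

This used only the form (4) of $K_{ab}$. If $a,\sigma,B$ are positive constants, take $T=\sin^3\!\chi$ and let $\tilde\sigma\to\sigma$. Any such static boundary of an admissible region therefore obeys
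$$a^2\sigma B\le1,\tag{9}$$
whether or not the interior is static. This is a Lorentzian relative of Xia's eigenvalue bound for convex boundaries [15].

For a time-dependent brane we must estimate how far the graph departs from a light ray. Assume $a\ge l/\epsilon$ and $|H|\le\epsilon/l$ with $\epsilon\le1/20$. Take $\tilde\sigma=(1-\epsilon)/l$ and $\delta=\epsilon/(1-\epsilon)$. Then $a\tilde\sigma\ge1/\delta$, and (7) gives
$$s'+2s/\chi\ge3a\tilde\sigma(1-\delta s).$$
The function $s_0=\chi/[\delta(1+\chi)]$ satisfies $s_0'+2s_0/\chi<3(1-\delta s_0)/\delta$. So $\chi^2(s-s_0)$, which starts at zero, increases wherever $s\le s_0$. Hence $s\ge s_0$, and
$$\int_0^\pi(1-\phi')\,d\chi\le\delta+\frac{\delta^2}{2}\int_\delta^\pi\Big(1+\frac1\chi\Big)^2d\chi\le2\delta.\tag{10}$$
The same holds for $\psi$. With $x=\eta-\eta_0$ and $\Delta=4\delta$, the joined graph thus has $x\le\chi\le x+\Delta$.

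Put $L=\pi-\Delta$ and $\omega=\pi/L$. For $0\le x\le L$ we have
$$\omega^{-1}\sin\omega x\le\sin\chi\le\sin\omega x+\Delta .$$
The lower bound follows from concavity of the sine, by way of $\sin\chi\ge\min\{\sin x,\sin(L-x)\}$. The upper bound follows from $|\chi-\omega x|\le\Delta$.

In (8) take $T=\sin^3\omega x$ for $x\le L$ and $T=0$ afterwards. Since $dx\le d\chi$, we obtain for every $\eta_0$
$$\int_0^L\frac{\mathcal A}{a^4}\,\frac{\sin^6\omega x}{(\sin\omega x+\Delta)^2}\,dx\le\frac{\omega^4}{1-\epsilon}\int_0^L\frac{3\sin^2\omega x\cos^2\omega x}{a^4}\,dx.\tag{11}$$
The trigonometric kernel on the right has integral $3L/8$. The one on the left is at least $\sin^4\omega x-2\Delta\sin^3\omega x$, whose integral is $(3L/8)(1-64\Delta/9\pi)$. Also
$$(1-\epsilon)\Big(1-\frac\Delta\pi\Big)^4\Big(1-\frac{64\Delta}{9\pi}\Big)\ge1-\epsilon-\frac{100\Delta}{9\pi}\ge1-16\epsilon .$$
Integrating (11) over one period of $\eta_0$ now proves (3).

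Without periodicity, multiply (11) by $\exp(-\nu|\eta_0+L/2-\eta_c|)$ and integrate over all $\eta_0$. On each window this weight differs from $\exp(-\nu|\eta-\eta_c|)$ by at most a factor $e^{\pi\nu/2}$.

In summary, *let the brane have an admissible bulk, with $a\ge l/\epsilon$ and $|H|\le\epsilon/l$ for all real $\eta$, where $\epsilon\le1/20$. Then for every $\nu>0$ and every $\eta_c$,*
$$(1-16\epsilon)\int\mathcal A\,e^{-\nu|\eta-\eta_c|}\frac{d\eta}{a^4}\le e^{\pi\nu}\int e^{-\nu|\eta-\eta_c|}\frac{d\eta}{a^4}.\tag{12}$$
*In particular $\inf\mathcal A\le(1-16\epsilon)^{-1}$, and a periodic brane obeys (3).*

## Hot bounces

One might try to escape by bouncing at high energy, where $|H|l$ is not small. This can be tested within a finite interval of time. Here we add the assumption that the brane's slices of constant time are achronal in the bulk, as they are if they lie in Cauchy surfaces.

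Let the bounce be at $\eta=0$. Call the expanding side *hot* if there are $0<\eta_1<\eta_2\le1/4$ such that $H\ge0$ and $a\sigma\ge1$ on $[0,\eta_2]$, and
$$\int_0^{\eta_1}\frac{B}{a^2}\,d\eta\;\int_{\eta_1}^{\eta_2}\sigma a^4\,d\eta>1.\tag{13}$$
Define a hot contracting side by time reversal. Suppose that both sides are hot.

Put $\xi=\chi-\pi/2$. Let $\zeta(\xi)$ be a smooth, odd, non-decreasing approximation to $\operatorname{sign}\xi$, with $|\zeta|<1$ and $\zeta=0$ near the origin. Consider graphs with $\phi'=\sin\alpha$ and $\mathcal H=-\zeta\mu$, so that
$$\alpha'=-\zeta a(3\sigma\cos^2\!\alpha+B\sin^2\!\alpha)-3aH\cos\alpha+2\tan\xi\,\sin\alpha\cos\alpha .\tag{14}$$
Start at $\xi=0$ with $\phi=0$ and $\alpha=\alpha_0\in[0,\pi/2]$. Follow this ramp in each direction until $\alpha=0$, and then continue to the pole by a cap of constant time.

We claim that the upper ramp ends with $\xi<\pi/4$ and $\phi<\eta_2$. Within these limits (6) gives, wherever $P$ is finite,
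$$P'\le-\zeta\Big(\frac32\sigma a^4+\frac{BP^2}{a^2}\Big),\qquad (s\cos^2\xi)'\le-\frac32\zeta.\tag{15}$$
Suppose the ramp reached $\eta_2$. At $\eta_1$ the first inequality would give
$$\frac1P\ge\int_0^{\eta_1}\zeta(\eta)\frac B{a^2}\,d\eta,\qquad P\ge\frac32\int_{\eta_1}^{\eta_2}\zeta(\eta)\,\sigma a^4\,d\eta,$$
since $\xi\ge\eta$ and $d\xi\ge d\eta$. This contradicts (13) if $\zeta$ is close enough to the sign function.

Suppose instead that it reached $\xi=\pi/4$. The second inequality would give $s\ge\pi/4-\xi$. Then $\phi(\pi/4)\ge\sqrt{1+\pi^2/16}-1>1/4$, again a contradiction. The lower ramp is treated in the same way.

At the upper end $\alpha'=-3a(\zeta\sigma+H)$. This is negative unless $\zeta=H=0$ there, in which case uniqueness for (14) forces $\alpha_0=0$. The graphs therefore vary continuously for $\alpha_0>0$. As $\alpha_0\to0$ they tend to the slice $\eta=0$, since $P\le P(0)$.

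Let $F^\pm$ be the graph shifted by $\pm d$ in conformal time. The shift changes $\mathcal H$ and $\mu$ by $O(d)(1+s^2)$, while $\mu/(1+s^2)$ has a positive lower bound. For small $d$ the ramps thus keep $|\mathcal H|<\mu$, uniformly in $\alpha_0$. The other points of $F^+$ are dealt with as follows.

- The lower cap has $\mathcal H=3H<3\sigma$.
- At its rim, the smooth continuation of the ramp has a strict minimum in $\xi$, so it lies to the future of $F^+$ and supplies the required surface.
- Points with $\alpha=\pi/2$ fall under case 2.
- The closed upper cap cannot signal to $F^-$, since constant-time slices are achronal.

The time-reversed statements hold for $F^-$. We can therefore slide from $\alpha_0=0$ to $\alpha_0=\pi/2$. Letting $d\to0$ shows that the final graph is achronal in the bulk. But where $\zeta=0$ it contains a null geodesic segment, contrary to our first observation.

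In summary, *in an admissible bulk with achronal cosmic-time slices, a bounce cannot be hot on both sides.*

Condition (13) is mild. Since $\sigma\ge1/l$, its left side is at least $\int\mathcal Aa^{-4}d\eta\int a^4d\eta$. In a radiation era $a\propto\eta-\eta_r$ and $\mathcal A=2/(\eta-\eta_r)^2$. One doubling of $a$, divided at its geometric mean, already contributes $\frac2{25}(2^{5/2}-1)^2>1.7$.

So a bounce with $a\ge l$ cannot have such an era on each side within conformal time $1/4$. This includes the rotating bulks whose study was suggested in [3].

## Charged black hole vs Charged core

We return to the charged model, with a conserved fluid $\rho\propto a^{-3\gamma}$ and $2/3<\gamma\le2$. Take
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_3^2,\qquad f=1+\frac{r^2}{l^2}-\frac{m(r)}{r^2},\tag{16}$$
and keep the region $r\le a(\tau)$. The angular junction condition is $f+\dot a^2=\sigma^2a^2$, or
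$$\dot a^2=\Phi(a)\equiv W(a)-1+\frac{m(a)}{a^2},\qquad W=(\sigma^2-l^{-2})a^2.\tag{17}$$
The remaining junction condition follows by differentiating this. The function $W$ is positive, convex and strictly decreasing to zero. For RN–AdS, $m=M-Q^2/r^2$ and we recover (2).

Let the brane oscillate between $a_-$ and $a_+>a_-$ in a static RN–AdS region. Suppose the tube $r=R$, with $R\le a_-$, is filled for all $t$ by an admissible core. The core need not be spherical or stationary.

The tube has extrinsic curvature of the form (4), with $\sigma=\sqrt f/R$ and $B=\sigma-f'/(2\sqrt f)$. Hence
$$R^2\sigma B=f-\frac{Rf'}2=1-\frac{2M}{R^2}+\frac{3Q^2}{R^4}.$$
If this exceeded one, $B$ would be positive and (9) would be violated. Every such core therefore obeys
$$2MR^2\ge3Q^2.\tag{18}$$
The bulk terms in (2) violate the effective null energy condition exactly when $2Ma^2<3Q^2$. The core must thus cover the whole region where they would do so.

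Subtracting the equations $\Phi(a_\pm)=0$, and using $W(a_-)>W(a_+)$, gives $M<Q^2(a_-^{-2}+a_+^{-2})$. On the other hand (18) gives $M\ge3Q^2/(2a_-^2)$. Together they imply
$$a_+<\sqrt2\,a_- .\tag{19}$$

To show that these bounds are sharp we use a smoothed five dimensional version of the charged de Sitter core of Lemos and Zanchin [16]. Let
$$m(r)=4h^2\int_0^r\bar r^3\,e(\bar r/R)\,d\bar r,\qquad 0<hl<1.\tag{20}$$
Here $e(x)$ is $\min(1,x^{-6})$, smoothed in a narrow interval about $x=1$ so that $-6e\le xe'\le0$. This is achieved by mollifying $\ln e$ as a function of $\ln x$.

Apart from the cosmological constant, Einstein's equations give the bulk source
$$\kappa^2\varrho=6h^2e,\qquad p_r=-\varrho,\qquad p_\perp=-\varrho-\tfrac13r\varrho' .$$
It obeys the dominant energy condition. Since $p_r=-\varrho$, it delivers no energy to a moving brane.

Outside the core the metric is exactly RN–AdS, with $Q^2=2h^2R^6$. The mirror core has the opposite charge, so the brane is neutral. As the smoothing is narrowed $M\to3h^2R^4$, which saturates (18).

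The centre is smooth, and $m\le h^2r^4$ gives $f\ge1$. For a periodic brane the slices of constant $t$ are then compact Cauchy surfaces. The bulk is admissible, has bounded curvature and has no horizon.

Now choose $a_-\ge2l$ and $1<a_+/a_-<\sqrt2$. Fix $M$ and $Q^2$ by the linear equations $\Phi(a_\pm)=0$. As the brane density tends to zero,
$$M\to a_-^2+a_+^2,\qquad Q^2\to a_-^2a_+^2,\qquad \Phi\to\frac{(a^2-a_-^2)(a_+^2-a^2)}{a^4},$$
with convergence of derivatives on $[a_-,a_+]$. For small positive density the motion is therefore periodic.

In the same limit, with narrow smoothing, the core has $R^2\to3Q^2/2M<a_-^2$ and $h^2\to4M^3/27Q^4\le32/(27a_-^2)$. So it fits inside the orbit and has $hl<1$. Every ratio allowed by (19) occurs.

The core can also be made from a charged membrane of tension $3w/\kappa^2$ enclosing false vacuum, where $f_{\rm in}=1+(l^{-2}-h^2)r^2$. Its junction condition is
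$$M=\frac{Q^2}{R^2}+(h^2-w^2)R^4+2wR^3\sqrt{f_{\rm in}(R)+\dot R^2},$$
with the dot now referring to the membrane's proper time. At $w=0$ the right side has a non-degenerate minimum at $R^6=Q^2/2h^2$. This persists for small $w>0$, giving a core that is stable to radial motion.

Large amplitudes become possible if the brane enters the smooth core (20). Choose $a_-\ge l$ and any density for which $A_-\equiv a_-^2\sigma B<1$, with $\sigma$ and $B$ evaluated on the brane at $a_-$. Energy conservation gives $a^2\sigma B=W-aW'/2$, so $W(a_-)<1$. Set $h^2=[1-W(a_-)]/a_-^2$ and take $R$ large.

Where $e=1$, the function $\Phi$ is convex, with
$$\Phi(a_-)=0,\qquad \Phi'(a_-)=2(1-A_-)/a_->0 .$$
From there to $a=2R$ we have $m/a^2>1$. Beyond $2R$, $\Phi$ has negative slope and tends to $-1$. The brane thus oscillates with $a_+>2R$, which is as large as we wish.

Finally fix $a_-=l/\epsilon$ and a large $R$, and raise the density so that $A_-\to1$. The hypotheses of (3) hold, since $H^2<h^2<\epsilon^2/l^2$. The zero of $\Phi$ at $a_-$ becomes double, so the conformal time spent near it diverges while the remainder stays bounded. Therefore
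$$\frac{\oint\mathcal Aa^{-4}d\eta}{\oint a^{-4}d\eta}\;\to\;\frac1{l\sigma(a_-)}\ge1-\frac{\epsilon^2}{2}.$$

In summary, *a brane that stays in the static region outside an admissible charged core has $a_+/a_-<\sqrt2$, and all such ratios are attained. A brane that enters the core can have arbitrarily large amplitude. The best bound on the average of $\mathcal A$ lies between $1-\epsilon^2/2$ and $(1-16\epsilon)^{-1}$, however large the amplitude is required to be.*

## Conclusions

A perpetually oscillating closed brane is compatible with a Cauchy surface and with the energy conditions, and matter softer than dust is not needed. However, the bulk cannot be used as a free source of negative energy.

A low-energy cyclic brane must have a stage in which curvature competes with its matter, and the weight $a^{-4}$ in (3) emphasizes the times when it is smallest. The exterior field of a bulk charge alone can change its size by less than a factor $\sqrt2$. For the rapid hot bounces of (2), the difficulty found in [5] cannot be cured by rotation, hair or a different bulk topology, so long as the cosmic-time slices remain achronal.

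We have not shown that the exact solutions are stable to general perturbations, and the smooth core is specified only by its stress tensor. The constants in (13) are not claimed to be optimal. Our arguments also do not cover models without mirror symmetry, with modified gravitational actions, or with quantum violations of the bulk null energy condition.
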